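\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\eop}{~~$\blacksquare$}

\begin{document}

\begin{center}
\textbf{Endomorphisms and elementary equivalence}

\textbf{of polycyclic-by-finite groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract.} We give a short, self-contained proof of the theorem of Lasserre and Oger which characterizes elementary equivalence for polycyclic-by-finite groups. Necessity is reduced to a property of the endomorphisms of a single group, which we obtain from the invariance of a trace form. Sufficiency is proved by gluing two embeddings of ultrapowers into an isomorphism. We use neither Lasserre's theorem on formulas satisfied by generating tuples nor any earlier case of the characterization.

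\bigskip\bigskip
\textbf{1. Endomorphisms and elementary equivalence.}\bigskip

The purpose of this paper is to simplify the proof of the main theorem of [5]. We begin with the notation and the classical facts that we need.

We write $G\equiv H$ when the groups $G,H$ have the same first-order theory. The centre of $G$ is $Z(G)$, its derived subgroup is $G'$, and $G^n$ is the subgroup generated by its $n$-th powers. The \emph{Fitting subgroup} of $G$ is the product of its nilpotent normal subgroups. \emph{Definable} always means definable without parameters. A \emph{definable section} of $G$ is a quotient $X/Y$, where $X,Y$ are definable subgroups of $G$ and $Y$ is normal in $X$.

Each polycyclic-by-finite group $G$ has the following properties (see [13]):

\noindent a) its subgroups are finitely presented, its Fitting subgroup is nilpotent, and the quotients $G/G^n$ are finite;

\noindent b) for some $m\geq 1$, $G^m$ is torsion-free and $(G^m)'$ is nilpotent.

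\noindent Moreover, the upper central factors of a torsion-free nilpotent group are torsion-free. Besides these facts and linear algebra, we use \L o\'s's theorem, Maschke's theorem, and the vanishing of $H^2(\Phi,C)$ for a finite group $\Phi$ and a $\Q\Phi$-module $C$.\bigskip

Oger characterized elementary equivalence for finitely generated abelian-by-finite groups in [9], and for finitely generated finite-by-nilpotent groups in [10]. Raphael showed in [12] that elementarily equivalent polycyclic-by-finite groups embed in each other with finite index prime to any given integer. The complete answer is due to Lasserre and Oger [5, Th.~1.1], who went on to apply it to direct products. We shall not return to those applications.

\head{Theorem 1.1.} For any polycyclic-by-finite groups $G,H$, the following properties are equivalent:

\noindent 1) $G\equiv H$;

\noindent 2) for some integer $n\geq 1$, the groups $G/G^n$ and $H/H^n$ have the same order and, for every integer $k\geq 1$, there is an embedding $f_k:G\rightarrow H$ with $H=f_k(G)Z(H^n)$ whose image has finite index prime to $k$.\bigskip

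In [5], the implication from 1) to 2) is read off from [6, Th.~3.1], which was obtained in a separate paper and concerns homomorphisms into arbitrary finitely generated groups. We show that it is enough to consider endomorphisms, and we treat them directly in Proposition 1.2. The converse is proved in Section 2.

Several ingredients have precedents. Composing homomorphisms in both directions is a standard argument (see for instance [1]). Definable rings of scalars come from Myasnikov [7]; for the first-order study of generating tuples in nilpotent groups, see also [11]. In [8], Myasnikov and Sohrabi recover the action of $\Z$ on sections of a nilpotent group from such a ring, by means of Julia Robinson's theorem on number fields. The point of Lemma 1.5 below is that $\Z$ need not be recovered: any definable ring of endomorphisms will do, commutative or not. The congruence used in Step 2 of the proof of Proposition 1.2 is a classical way of coding integers (for arithmetic in metabelian groups, see [4]). The rigidity modulo the Fitting subgroup in Step 3 is a known phenomenon (compare [2] and [3]). Lemma 1.3 is a special case of [14, Cor.~2.6.2]. All that we need is proved here.

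\head{Definitions.} A \emph{statement} of $G$ is a first-order formula $\varphi(\overline a)$, with parameters $\overline a$ in $G$, which is true in $G$. A homomorphism $f:G\rightarrow H$ \emph{preserves} it if $\varphi(f(\overline a))$ is true in $H$. A property holds for each \emph{sufficiently elementary} endomorphism of $G$ if there is one statement of $G$ such that all the endomorphisms which preserve it have that property. By taking conjunctions, finitely many such properties can be required at once.

\head{Proposition 1.2.} For each polycyclic-by-finite group $G$, there is an integer $n\geq 1$ with the following property. Given $k\geq 1$, each sufficiently elementary endomorphism $e$ of $G$ is injective, satisfies $G=e(G)Z(G^n)$, and has an image of finite index prime to $k$.\bigskip

The proof uses three lemmas, in which $G$ is polycyclic-by-finite.

\head{Lemma 1.3.} For each $n\geq 1$, there is an integer $s$ such that each element of $G^n$ is a product of $s$ $n$-th powers. In particular, $G^n$ is definable.

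\head{Proof of Lemma 1.3.} This is clear if $G$ is finite. Otherwise, with $m$ as in b), the last nontrivial term $A$ of the derived series of $G^m$ is a torsion-free abelian normal subgroup of $G$. Then $A^n$ is infinite, is normal in $G$, and consists of $n$-th powers. By induction on the Hirsch length, some $s$ works for $G/A^n$. So $s+1$ works for $G$.\eop

\head{Lemma 1.4.} Let $V=X/Y$ be a definable section of $G$ and let $k\geq 1$. Each sufficiently elementary endomorphism of $G$ induces an endomorphism of $V$. The latter is bijective if $V$ is finite. It is injective, with an image of finite index prime to $k$, if $V$ is torsion-free abelian.

\head{Proof of Lemma 1.4.} We preserve the statements that given finite generating sets of $X$ and $Y$ lie in $X$ and $Y$ respectively. If $V$ is finite, we also preserve the statement that given coset representatives are distinct modulo $Y$. If $V$ is torsion-free abelian, written additively, we apply the finite case to the definable section $V/2kV$. Then the determinant of the endomorphism induced on $V$ is prime to $2k$.\eop

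\head{Definition.} A torsion-free abelian definable section $V=X/Y$ \emph{has scalars} if there is a formula $\theta(u,v,\overline w)$ such that, for each $t\in\Z$, some tuple $\overline b$ of $G$ satisfies
\[
G\models\theta(u,v,\overline b)\iff v\in u^tY\qquad\text{for all }u,v\in X.
\]
Nothing is required of the other values of $\overline w$.

\head{Lemma 1.5.} If $V$ has scalars, then each sufficiently elementary endomorphism of $G$ induces an automorphism of $V$.

\head{Proof of Lemma 1.5.} We write $V$ additively, we denote its rank by $d$, and we name its elements in formulas by representatives in $X$.

Let $S$ be the set of all endomorphisms of $V$ whose graph is given by $\theta(u,v,\overline b)$ for some $\overline b$. The tuples $\overline b$ which give an endomorphism form a definable set, and $S$ contains $\Z$. Let $R\subset\mathrm{End}(V)\cong M_d(\Z)$ be the ring generated by $S$. Its additive group is generated by finitely many products of elements of $S$. As $\Z\subset S$, there is an integer $s$ such that $R$ is exactly the set of sums of $s$ products of $s$ elements of $S$. Thus formulas without parameters can quantify over $R$ and refer to its action on $V$.

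Consider the two-sided ideal
\[
J=\{\alpha\in R\mid \tr(\alpha\beta)=0\text{ for all }\beta\in R\}.
\]
We have $\alpha\in J$ if and only if $(\alpha\beta)^d=0$ for all $\beta\in R$, since a rational matrix is nilpotent exactly when all its positive powers have trace $0$. So formulas can also quantify over $J$. Being a nil ring of matrices, $J$ is nilpotent. Hence the $R$-submodules $W_i=\{v\in V\mid J^iv=0\}$ are definable, with $W_0=0$, $JW_i\subset W_{i-1}$ for $i\geq 1$, and $W_l=V$ for some $l$.

Fix a basis $v_1,\ldots,v_d$ of $V$. We consider the following statements:

\noindent i) for each $\alpha$ in a finite set of additive generators of $R$, the statement that some element of $R$ sends $v_1,\ldots,v_d$ to $\alpha v_1,\ldots,\alpha v_d$, these $2d$ elements being the parameters;

\noindent ii) for $1\leq i\leq l$, the statement $W_i=Ra_1+\cdots+Ra_r$, where the parameters $a_1,\ldots,a_r$ generate the group $W_i$.

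\noindent By Lemma 1.4, a sufficiently elementary endomorphism of $G$ preserves these statements and induces an injective endomorphism $e$ of $V$, which is invertible on $V\otimes\Q$.

By i), for each of the generators $\alpha$, there exists $\beta\in R$ with $\beta e=e\alpha$. Therefore $\sigma(\alpha)=e\alpha e^{-1}$ defines an injective endomorphism $\sigma$ of the ring $R$, which preserves the form $\tr(\alpha\beta)$. As $\sigma(R)$ has finite index in $R$, we have $\sigma(J)\subset J$. So $\sigma$ induces an endomorphism of the free abelian group $R/J$ which preserves a nondegenerate bilinear form. Its determinant is $\pm1$, whence
\[
R=\sigma(R)+J.
\]
By ii), $eW_i$ is contained in $W_i$ and generates it as an $R$-module. Consequently,
\[
W_i\subset\sigma(R)eW_i+JW_i\subset eW_i+W_{i-1}.
\]
By induction, $eV$ contains each $W_i$, and so $eV=V$.\eop

\head{Proof of Proposition 1.2.} Take $m$ as in b), and let $F$ be the Fitting subgroup of $P=G^m$. It contains $P'$. Let $\{1\}=Z_0\subset\cdots\subset Z_c=F$ be its upper central series, with $c\geq 1$. An element $x\in P$ lies in $F$ if and only if its normal closure in $P$ is nilpotent of class at most $c$, that is, if and only if $[x_0,\ldots,x_c]=1$ for all $P$-conjugates $x_0,\ldots,x_c$ of $x$. With Lemma 1.3, this shows that $P$, $F$ and the $Z_i$ are definable. The sections $V_i=Z_i/Z_{i-1}$ are torsion-free abelian.

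We regard $A=Z_1$ as a $G$-module under conjugation, with additive notation. Only finitely many roots of unity have degree at most $\mathrm{rank}(A)$ over $\Q$. Let $n$ be a common multiple of their orders, and let $B$ be the subgroup of $A$ fixed by $G^n$. Then $B$ is definable and $A/B$ is torsion-free. We examine the factors of the series of normal subgroups
\[
G\supset P\supset F=Z_c\supset\cdots\supset Z_1=A\supset B.
\]

\emph{Step 1: $V_i$ has scalars for $2\leq i\leq c$.} Let $y_1,\ldots,y_r$ generate $F$. Commutation induces a bimultiplicative map $V_i\times F\rightarrow V_{i-1}$ with trivial left kernel. So, for $u,v\in Z_i$ and $t\in\Z$, we have $v\in u^tZ_{i-1}$ if and only if
\[
[v,y_j]\equiv[u,y_j^t]\pmod{Z_{i-2}}\qquad\text{for }1\leq j\leq r.
\]
This is one formula, with the $y_j$ and the $y_j^t$ as parameters.\medskip

\emph{Step 2: $A/B$ has scalars.} First we show that an element $a\in A$ belongs to $B$ if
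\begin{equation}
(g-1)a\in(g-1)^2A\qquad\text{for each $n$-th power }g\in G.\tag{$*$}
\end{equation}
Fix $g=y^n$ and $l\geq 1$. Choose $q\geq 1$ such that $g^q$ acts trivially on $A/lA$. On $\ker(g^q-1)$, the element $y$ acts with finite order, so that $y^n$ acts trivially by the choice of $n$. Thus $\ker(g^q-1)=\ker(g-1)$. Applying $(*)$ to $g^q$, we obtain
\[
a\in(g^q-1)A+\ker(g^q-1)\subset lA+\ker(g-1).
\]
As $l$ is arbitrary and $A/\ker(g-1)$ is finitely generated, $g$ fixes $a$. Hence $a\in B$.

Now let $a_1,\ldots,a_r$ generate $A$ as a group, let $t\in\Z$ and put $b_j=ta_j$. We consider the formula in $u,v\in A$, with parameters $a_j,b_j$, which says: for each $n$-th power $g$, there exists $h\in G$ such that, modulo $(g-1)^2A$,
\[
(h-1)u\equiv(g-1)v\quad\text{and}\quad(h-1)a_j\equiv(g-1)b_j\ \text{ for }1\leq j\leq r.
\]
If $v-tu\in B$, it is satisfied with $h=g^t$, because $g^t-1\equiv t(g-1)$ modulo $(g-1)^2$ in $\Z[g,g^{-1}]$. Conversely, suppose that it is satisfied. For each $g$, the congruences for the $a_j$ give $(h-1)u\equiv t(g-1)u$ by linearity. So $v-tu$ satisfies $(*)$ and belongs to $B$.\medskip

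\emph{Step 3: each sufficiently elementary endomorphism $e$ induces an automorphism of $P/F$.} By Lemma 1.4, we can suppose that $e$ stabilizes $P$ and $F$, and induces an automorphism $\overline e$ of the vector space $V=(V_1\oplus\cdots\oplus V_c)\otimes\mathbb{C}$, of dimension $d$ say. Conjugation gives a representation $\rho$ of the abelian group $P/F$ on $V$, which we put in triangular form. Its diagonal is a homomorphism $\delta:P/F\rightarrow(\mathbb{C}^\times)^d$.

This homomorphism is injective. Indeed, if $K/F$ is its kernel, then $K$ acts on $V$ by unitriangular matrices, so that $[Z_i,K,\ldots,K]\subset Z_{i-1}$ with $d$ copies of $K$. As $K'\subset F$, the normal subgroup $K$ of $P$ is nilpotent, and $K=F$.

For $x\in P/F$, we have $\rho(e(x))=\overline e\rho(x)\overline e^{\,-1}$. Hence $\delta(e(x))$ is obtained from $\delta(x)$ by permuting the coordinates. It follows that $e$ is injective on $P/F$ and that each set $\{x,e(x),e^2(x),\ldots\}$ is finite. So $e$ is bijective on $P/F$.\medskip

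\emph{Step 4: conclusion.} Let $e$ be sufficiently elementary. It induces an automorphism of each factor of our series, by Lemma 1.4 for $G/P$, by Step 3 for $P/F$, and by Lemma 1.5 for the others. Therefore it induces an automorphism of $G/B$. By Lemma 1.4, we can also suppose that $e$ is injective on $B$ and that $|B:e(B)|$ is prime to $kn$. Then $e$ is injective, $|G:e(G)|=|B:e(B)|$ and $B=e(B)+nB$. The elements of $nB$ are $n$-th powers in $G$ and commute with $G^n$. Thus $G=e(G)Z(G^n)$.\eop

\head{Proof of Theorem 1.1, necessity.} Suppose $G\equiv H$. Each statement of $G$ is preserved by some homomorphism $G\rightarrow H$. To see this, take a finite presentation of $G$ and write the parameters as words in the generators. The existence of a tuple which satisfies both the defining relations and the resulting formula is a sentence true in $G$, hence in $H$. The same holds with $G,H$ exchanged.

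Let $n$ be given by Proposition 1.2 for $H$. By Lemma 1.3, one formula defines $G^n$ in $G$ and $H^n$ in $H$, so that $|G/G^n|=|H/H^n|$.

Fix $k$. Let $\psi(\overline b)$ be a statement of $H$ whose preservation ensures the conclusion of Proposition 1.2 for $H,n,k$. By the same proposition, there is a statement $\varphi(\overline a)$ of $G$ which only injective endomorphisms preserve. We choose successively
\[
\begin{array}{ll}
g:H\rightarrow G&\text{preserving }\psi(\overline b),\\
f:G\rightarrow H&\text{preserving }\psi(g(\overline b))\wedge\varphi(\overline a),\\
h:H\rightarrow G&\text{preserving }\varphi(f(\overline a)).
\end{array}
\]
Then $hf$ preserves $\varphi(\overline a)$, so $f$ is injective. Also $fg$ preserves $\psi(\overline b)$, and $f(G)$ contains $fg(H)$. Consequently, $H=f(G)Z(H^n)$ and $|H:f(G)|$ is prime to $k$.\eop

\bigskip\bigskip
\textbf{2. Ultrapowers and elementary equivalence.}\bigskip

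As in [5], we take the ultraproduct of the embeddings $f_k$ and correct it on a divisible normal subgroup, which is split off by an averaging argument in the manner of Maschke and Gasch\"utz. In [5], the correction is obtained from earlier results on elementary equivalence and finite images. Here it is just the ultrapower of one of the $f_k$.

\head{Proof of Theorem 1.1, sufficiency.} After renumbering, we can suppose that $|H:f_k(G)|$ is prime to $k!$. We put $N=G^n$, $M=H^n$, $A=Z(N)$ and $B=Z(M)$, and we use additive notation inside $A$, $B$ and their ultrapowers.

Each $f_k$ induces a surjection $G/N\rightarrow H/M$, which is bijective since the orders are equal. Hence $f_k^{-1}(M)=N$ and $M=f_k(N)B$. As $f_k$ is injective and $B$ is central in $M$, it follows that
\[
f_k(N')=M',\qquad f_k^{-1}(B)=A,\qquad |B:f_k(A)|=|H:f_k(G)|.
\]

Let $\U$ be a nonprincipal ultrafilter on the positive integers. There are only finitely many isomorphisms $G/N\rightarrow H/M$, so we can choose $j$ such that $f_k$ and $f_j$ induce the same one for $\U$-almost all $k$. We consider the embeddings $f,g:G^\U\rightarrow H^\U$ given by the sequence $(f_k)$ and by the constant sequence $(f_j)$ respectively. They agree modulo $M^\U$.

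The normal subgroups
\[
E_G=\bigcap_{l\geq 1}lA^\U\subset G^\U\qquad\text{and}\qquad E_H=\bigcap_{l\geq 1}lB^\U\subset H^\U
\]
are $\Q$-vector spaces, because $tA^\U$ and $tB^\U$ are torsion-free for some $t\geq 1$. The finite group $\Phi=G^\U/N^\U$ acts on $E_G$ by conjugation.\medskip

\emph{Step 1: $g$ induces an isomorphism $E_G\rightarrow E_H$, and $f$ induces an isomorphism $G^\U/E_G\rightarrow H^\U/E_H$.} With $t=|B:f_j(A)|$, we have $ltB^\U\subset g(lA^\U)\subset lB^\U$ for each $l$. As $g$ is injective, this gives $g(E_G)=E_H$.

The finite group $B/f_k(A)$ has order prime to $k!$. So we have $B=f_k(A)+k!B$, and $f_k^{-1}(lB)=lA$ for $1\leq l\leq k$. These equalities give $B^\U=f(A^\U)+E_H$ and $f^{-1}(E_H)=E_G$. Since $H^\U=f(G^\U)B^\U$, the second assertion follows.\medskip

\emph{Step 2: a decomposition of $E_G$.} Put $K=(N')^\U$, and let $D$ be the subspace of $E_G$ spanned by $E_G\cap K$. Both $f$ and $g$ send $K$ onto $(M')^\U$, and $f^{-1}(E_H)=g^{-1}(E_H)=E_G$. Hence both send $E_G\cap K$ onto $E_H\cap(M')^\U$. As they are $\Q$-linear on $E_G$, we obtain $f(D)=g(D)$. By Maschke's theorem, $E_G=C\oplus D$ for some $\Phi$-invariant subspace $C$. Then
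\[
E_H=g(C)\oplus g(D)=g(C)\oplus f(D).
\]

\emph{Step 3: we have $G^\U=C\rtimes T$ for some subgroup $T$ which contains $D$.} The divisible group $C$ embeds in the abelian group $N^\U/K$, on which $\Phi$ acts. So there is a retraction $\pi:N^\U/K\rightarrow C$. Replacing $\pi$ with $|\Phi|^{-1}\sum_{\gamma\in\Phi}\gamma\pi\gamma^{-1}$, we make it $\Phi$-equivariant. Its kernel is $L/K$, where $L$ is normal in $G^\U$ and $N^\U=C\times L$. We have $D\subset L$, since each element of $D$ has a nonzero multiple in $K$ and $C$ is torsion-free. The group $G^\U/L$ is an extension of $C$ by $\Phi$, which splits because $H^2(\Phi,C)=0$. We take for $T/L$ a complement of $C$ in it.\medskip

\emph{Step 4: the isomorphism.} We define $h:G^\U\rightarrow H^\U$ by
\[
h(cx)=g(c)f(x)\qquad\text{for }c\in C\text{ and }x\in T.
\]
As $f(x)$ and $g(x)$ agree modulo $M^\U$, they act in the same way on $E_H$. So $g(xcx^{-1})=f(x)g(c)f(x)^{-1}$, and $h$ is a homomorphism. By Step 2, it maps $E_G=C\oplus D$ bijectively onto $E_H$. It agrees with $f$ modulo $E_H$, so that it induces an isomorphism $G^\U/E_G\rightarrow H^\U/E_H$ by Step 1. Therefore $h$ is an isomorphism, and $G\equiv H$ by \L o\'s's theorem.\eop

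\bigskip\bigskip
\begin{center}
\textbf{References}
\end{center}

\noindent [1] S. Andr\'e, Co-Hopfian virtually free groups and elementary equivalence, arXiv:2112.04072.

\noindent [2] J. Der\'e, Strongly scale-invariant virtually polycyclic groups, Groups Geom. Dyn. 16 (2022).

\noindent [3] D.R. Farkas, Endomorphisms of polycyclic groups, Math. Z. 181 (1982), 567-574.

\noindent [4] A. Kh\'elif, Bi-interpr\'etabilit\'e et structures QFA : \'etude de groupes r\'esolubles et des anneaux commutatifs, C. R. Math. Acad. Sci. Paris 345 (2007), 59-61 (French).

\noindent [5] C. Lasserre and F. Oger, Direct products and elementary equivalence of polycyclic-by-finite groups, arXiv:1309.2490.

\noindent [6] C. Lasserre, Polycyclic-by-finite groups and first-order sentences, J. Algebra 396 (2013), 18-38.

\noindent [7] A.G. Myasnikov, Definable invariants of bilinear mappings, Siberian Math. J. 31 (1990), 89-99.

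\noindent [8] A.G. Myasnikov and M. Sohrabi, Elementary coordinatization of finitely generated nilpotent groups, arXiv:1311.1391.

\noindent [9] F. Oger, Elementary equivalence and profinite completions: a characterization of finitely generated abelian-by-finite groups, Proc. Amer. Math. Soc. 103 (1988), 1041-1048.

\noindent [10] F. Oger, Cancellation and elementary equivalence of finitely generated finite-by-nilpotent groups, J. London Math. Soc. (2) 44 (1991), 173-183.

\noindent [11] F. Oger and G. Sabbagh, Quasi-finitely axiomatizable nilpotent groups, J. Group Theory 9 (2006), 95-106.

\noindent [12] D. Raphael, Commensurability and elementary equivalence of polycyclic groups, Bull. Austral. Math. Soc. 53 (1996), 425-439.

\noindent [13] D. Segal, Polycyclic Groups, Cambridge Tracts in Math. 82, Cambridge Univ. Press, 1983.

\noindent [14] D. Segal, Words: Notes on Verbal Width in Groups, London Math. Soc. Lecture Note Series 361, Cambridge Univ. Press, 2009.

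\end{document}
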